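\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ldss}{\mathcal{L}(s',s)}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exam}[Th]{Example}

\title[Commutative algebras of smooth operators]{Commutative algebras of smooth operators which embed into $s$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s$ be the algebra of rapidly decreasing sequences. Cia\'s proved that a closed commutative ${}^*$-subalgebra of the algebra $\ldss$ of smooth operators is isomorphic to a closed ${}^*$-subalgebra of $s$ exactly when it has the property $(\Omega)$, and exactly when it is isomorphic as a Fr\'echet space to a complemented subspace of $s$. We give a short, self-contained proof of this theorem, including its growth criterion and the underlying K\"othe representation. The inequalities of Jensen and Bessel take the place of the theory of nuclear spaces.
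\end{abstract}

\maketitle

\section{Introduction}

Smooth operators are the operators on $\ell_2$ whose matrices decrease rapidly in both indices. They form a Fr\'echet ${}^*$-algebra $\ldss$, which stands in for the compact operators in the $K$-theory of Fr\'echet algebras (see Phillips \cite{Phill}). The diagonal matrices in $\ldss$ form a copy of the sequence algebra $s$, and one may ask which other commutative subalgebras can be realized inside $s$.

The closed commutative ${}^*$-subalgebras of $\ldss$ were studied by Cia\'s in three papers. In \cite[Th.~4.8]{C1} he represented them as K\"othe sequence algebras. In \cite[Th.~6.2]{C2} he characterized those which are isomorphic to closed ${}^*$-subalgebras of $s$, and he showed that there are others. In \cite{C3} he determined all the K\"othe algebras that occur.

The purpose of this note is a simpler proof of \cite[Th.~6.2]{C2}, stated below as Theorem~\ref{th_main}. The original proof, the only one known to us, relies on:
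\begin{itemize}
\item the representation theorem of \cite{C1}, for which the operator norm is first shown to be a dominating norm on $\ldss$;
\item descriptions of the isomorphisms and of the closed ${}^*$-subalgebras of K\"othe algebras \cite[Section~4]{C2};
\item the Dynin--Mityagin basis theorem, the Grothendieck--Pietsch criterion, and the Vogt--Wagner characterization of the complemented subspaces of $s$ (see \cite[Ch.~28 and 31]{MeV});
\item an inductive construction of a sequence of integers \cite[Lemma~6.4]{C2}.
\end{itemize}
We assume none of these results. Our main tool is the estimate
\[\sum_j|f_j|_1^{-2}\leq2,\qquad\text{where }|\xi|_1^2=\sum_n n^2|\xi_n|^2,\]
valid for every orthonormal sequence $(f_j)$ in $s$. In Section~\ref{sec_repr} it yields the K\"othe representation directly, with explicit constants. In Section~\ref{sec_omega} it lets us write down an embedding into $s$ by a formula. The image is a coordinate subspace, so it is a subalgebra and is complemented at the same time. For the converse there is no need to classify the subalgebras of $s$: it suffices to look at the last nonzero coordinate of an idempotent.

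From \cite{C2} we keep the K\"othe matrix and the plan of comparing one of its columns with an increasing sequence of integers. Other borrowed ideas are credited where they are used. Statement numbers for \cite{C2} refer to the arXiv preprint.

\section{Notation and terminology}

We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and write $e_n$ for the unit vectors. Sequences are multiplied and conjugated coordinatewise. Projections on $\ell_2$ are self-adjoint, and isomorphisms are always homeomorphisms. The symbol $\lesssim$ denotes an inequality up to a constant independent of the vector or functional involved.

\section{Preliminaries}

\subsection*{The spaces $s$ and $s'$}
For $\xi\in\C^\N$ and $q\in\Z$ let
\[|\xi|_q:=\Big(\sum_{n=1}^\infty|\xi_n|^2n^{2q}\Big)^{1/2},\qquad |\xi|_{\infty,q}:=\sup_{n\in\N}|\xi_n|n^q.\]
The Fr\'echet ${}^*$-algebra $s$ consists of the sequences for which every $|\xi|_q$ is finite. Either family of norms defines its topology, since $|\xi|_{\infty,q}\leq|\xi|_q\leq2|\xi|_{\infty,q+1}$. The pairing $\langle\xi,\eta\rangle=\sum_n\xi_n\overline{\eta_n}$ identifies the strong dual $s'$ with the sequences for which some $|\eta|_q$ is finite, and the norm dual to $|\cdot|_q$ is $|\cdot|_{-q}$.

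\subsection*{Smooth operators}
The space $\ldss$ of continuous linear maps $s'\to s$ carries the norms
\[\|x\|_q:=\sup\{|x\xi|_q:|\xi|_{-q}\leq1\},\qquad q\in\N_0.\]
We identify $x\in\ldss$ with its restriction to $\ell_2$, which is a compact operator with operator norm $\|x\|_0$. With the product and adjoint of $\cL(\ell_2)$, the space $\ldss$ is a Fr\'echet ${}^*$-algebra.

We use the spectral theorem in the following form (see \cite[\S1.4]{Arv}): an infinite-dimensional commutative $C^*$-algebra of compact operators on $\ell_2$ equals $\{\sum_kc_kP_k:(c_k)\in c_0\}$ for some sequence $(P_k)_{k\in\N}$ of nonzero, pairwise orthogonal projections of finite rank.

\subsection*{K\"othe algebras}
Let $A=(a_{k,q})_{k\in\N,q\in\N_0}$ satisfy $1\leq a_{k,q}\leq a_{k,q+1}$. The \emph{K\"othe algebra} of $A$ is the Fr\'echet ${}^*$-algebra
\[\lambda^\infty(A):=\Big\{c\in\C^\N:|c|_{A,q}:=\sup_{k\in\N}|c_k|a_{k,q}<\infty\text{ for all }q\in\N_0\Big\}.\]

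\section{K\"othe representation of commutative ${}^*$-subalgebras of $\ldss$}\label{sec_repr}

We start with the two inequalities on which the proof rests. For nonnegative exponents, the first is a form of \cite[Prop.~6.7]{C2}. The point here is that it also holds with the exponent $-1$.

\begin{Lem}\label{lem_key}
If $(f_j)_{j\in\N}\subset s$ is orthonormal in $\ell_2$, then
\begin{enumerate}[\upshape(a)]
\item $|f_j|_p^r\leq|f_j|_{pr}$ for all $p,r\in\Z$ and $j\in\N$;
\item $\sum_j|f_j|_1^{-2}\leq2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The numbers $\mu_n:=|\langle f_j,e_n\rangle|^2$ add up to $1$, and $t\mapsto t^r$ is convex on $(0,\infty)$ for every integer $r$. Jensen's inequality gives $(\sum_n\mu_nn^{2p})^r\leq\sum_n\mu_nn^{2pr}$, which is (a). By (a) with $p=1$, $r=-1$ and Bessel's inequality,
\[\sum_j|f_j|_1^{-2}\leq\sum_j|f_j|_{-1}^2=\sum_n\frac1{n^2}\sum_j|\langle f_j,e_n\rangle|^2\leq\sum_n\frac1{n^2}\leq2.\qedhere\]
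\end{proof}

For the rest of this section, $E$ is an infinite-dimensional closed commutative ${}^*$-subalgebra of $\ldss$. The statement of the main theorem refers to a basis of $E$ found in \cite[Lemma~4.4]{C1}. To be self-contained we construct it anew. The idea of using the map $y\mapsto xyx$ comes from \cite[Section~3]{C1}.

\begin{Lem}\label{lem_proj}
The minimal nonzero projections of $E$ form a sequence $(P_k)_{k\in\N}$ of pairwise orthogonal projections of finite rank. Each $x\in E$ has a unique expansion $x=\sum_k\chi_k(x)P_k$ converging in the operator norm.
\end{Lem}

\begin{proof}
Apply the spectral theorem to the closure of $E$ in $\cL(\ell_2)$. Every projection in this closure is a finite sum of the resulting $P_k$, so we only have to show that $P_k\in E$. Take $y_n\in E$ tending to $P_k$ in the operator norm. Some $y_n$ has a nonzero $k$-th coefficient, and a scalar multiple $x$ of it satisfies $xP_kx=P_k$. Since $|\cdot|_{-q}\leq|\cdot|_0\leq|\cdot|_q$, we have
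\[\|xyx\|_q\leq\|x\|_q^2\,\|y\|_0\qquad(y\in E,\ q\in\N_0).\]
Hence $(xy_nx)_n$ is a Cauchy sequence in $E$, and its limit is $xP_kx=P_k$.
\end{proof}

Number the $P_k$ in any order and choose any orthonormal basis $(f_j)_{j\in\cN_k}$ of the range of $P_k$, the finite nonempty sets $\cN_k\subset\N$ being pairwise disjoint. Together the $f_j$ form an orthonormal sequence in $s$, and $P_k=\sum_{j\in\cN_k}\langle\cdot,f_j\rangle f_j$. Define the matrix $A$ by
\begin{equation}\label{eq_A}
a_{k,q}:=\max_{j\in\cN_k}|f_j|_q,\qquad\text{so that}\quad 1=a_{k,0}\leq a_{k,1}\leq\ldots
\end{equation}
The next result is a quantitative form of \cite[Cor.~5.4]{C2}.

\begin{Prop}\label{prop_repr}
The map $\chi\colon x\mapsto(\chi_k(x))_{k\in\N}$ is an isomorphism of the Fr\'echet ${}^*$-algebra $E$ onto $\lambda^\infty(A)$, and
\[|\chi(x)|_{A,q}\leq\|x\|_q\leq2|\chi(x)|_{A,4q}\qquad(x\in E,\ q\in\N).\]
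\end{Prop}

\begin{proof}
By Lemma~\ref{lem_proj}, $\chi$ is an injective ${}^*$-homomorphism into $\C^\N$. For $j\in\cN_k$ we have $xf_j=\chi_k(x)f_j$ and $|f_j|_{-q}\leq1$. Thus $|\chi_k(x)|\,|f_j|_q\leq\|x\|_q$, which is the first inequality.

Now let $c\in\lambda^\infty(A)$ and $q\geq1$. Lemma~\ref{lem_key}(a) gives
\[\|\langle\cdot,f_j\rangle f_j\|_q\leq|f_j|_q^2\leq|f_j|_q^4\,|f_j|_1^{-2}\leq|f_j|_{4q}\,|f_j|_1^{-2},\]
and so, by Lemma~\ref{lem_key}(b),
\[\sum_k|c_k|\,\|P_k\|_q\leq\sum_k|c_k|\,a_{k,4q}\sum_{j\in\cN_k}|f_j|_1^{-2}\leq2|c|_{A,4q}.\]
Therefore $x:=\sum_kc_kP_k$ converges in $E$, with $\chi(x)=c$ and $\|x\|_q\leq2|c|_{A,4q}$.
\end{proof}

The proof also shows that $(P_k)_{k\in\N}$ is a Schauder basis of $E$. Following \cite{C1}, it is called the \emph{canonical Schauder basis}.

\section{Embedding into $s$ and the property $(\Omega)$}\label{sec_omega}

In this section we prove the theorem of Cia\'s and then give a short example in which its conditions fail.

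\begin{Def}[see {\cite[Ch.~29]{MeV}}]
Let $X$ be a Fr\'echet space with an increasing fundamental sequence of seminorms $(\|\cdot\|_q)_{q\in\N_0}$. For $y\in X'$ put $\|y\|'_q:=\sup\{|y(x)|:\|x\|_q\leq1\}\in[0,\infty]$. The \emph{property} $(\Omega)$ for $X$ is the condition
\[\forall p\ \exists q\ \forall r\ \exists\theta\in(0,1)\ \exists C>0\ \forall y\in X'\qquad\|y\|'_q\leq C(\|y\|'_p)^{1-\theta}(\|y\|'_r)^\theta.\]
\end{Def}

\begin{Th}[{Cia\'s \cite[Th.~6.2]{C2}}]\label{th_main}
For an infinite-dimensional closed commutative ${}^*$-subalgebra $E$ of $\ldss$ with canonical Schauder basis $(\sum_{j\in\cN_k}\langle\cdot,f_j\rangle f_j)_{k\in\N}$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the Fr\'echet ${}^*$-algebra $E$ is isomorphic to a closed ${}^*$-subalgebra of $s$;
\item the Fr\'echet space $E$ is isomorphic to a complemented subspace of $s$;
\item $E$ satisfies $(\Omega)$;
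\item $\exists p\ \forall q\ \exists r\ \exists C>0\ \forall k\quad\max_{j\in\cN_k}|f_j|_q\leq C\max_{j\in\cN_k}|f_j|_p^r$.
\end{enumerate}
\end{Th}

About $(\Omega)$ we need only the following standard facts, whose proof we include.

\begin{Lem}\label{lem_omega}
The space $s$ has $(\Omega)$. This property does not depend on the choice of seminorms, and it passes to isomorphic spaces and to complemented subspaces.
\end{Lem}

\begin{proof}
For $s$ take $q=p+1$. Dual norms decrease as the index grows, so we may assume $r\geq p+2$. H\"older's inequality then gives $|\eta|_{-q}\leq|\eta|_{-p}^{1-\theta}|\eta|_{-r}^\theta$ with $\theta=1/(r-p)$.

For the remaining claims, let $X$ have $(\Omega)$ and let $J\colon Y\to X$, $Q\colon X\to Y$ be continuous linear maps with $QJ=\mathrm{id}_Y$. Given $p$, choose $p_1$ with $\|Q\cdot\|_p\lesssim\|\cdot\|_{p_1}$, then $q_1$ for $p_1$ according to $(\Omega)$, then $q$ with $\|J\cdot\|_{q_1}\lesssim\|\cdot\|_q$. Given $r$, choose $r_1$ with $\|Q\cdot\|_r\lesssim\|\cdot\|_{r_1}$ and the corresponding $\theta$. For $y\in Y'$ we get
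\[\|y\|'_q\lesssim\|yQ\|'_{q_1}\lesssim(\|yQ\|'_{p_1})^{1-\theta}(\|yQ\|'_{r_1})^\theta\lesssim(\|y\|'_p)^{1-\theta}(\|y\|'_r)^\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
By Proposition~\ref{prop_repr} we may replace $E$ by $\lambda^\infty(A)$, with $A$ as in \eqref{eq_A}. The inequality in (iv) reads $a_{k,q}\leq Ca_{k,p}^r$.

\smallskip
(iv)$\Rightarrow$(i) and (ii). Increasing $p$ preserves (iv), so let $p\geq1$. By Lemma~\ref{lem_key}(b), $\sum_ka_{k,p}^{-2}\leq2$. In particular $a_{k,p}\to\infty$, and we may number the $P_k$ so that $(a_{k,p})_k$ is non-decreasing. The first $k$ terms of the series then give $k\leq2a_{k,p}^2$. Hence the integers
\[n_k:=k+\lfloor a_{k,p}\rfloor\]
increase strictly and satisfy $a_{k,p}\leq n_k\leq3a_{k,p}^2$. For every $q$, with $r$ and $C$ from (iv), it follows that
\[a_{k,q}\leq Cn_k^r\qquad\text{and}\qquad n_k^q\leq3^qa_{k,p}^{2q}\leq3^qa_{k,2pq}\qquad(k\in\N),\]
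the last step by Lemma~\ref{lem_key}(a). These inequalities say that $c\mapsto\sum_kc_ke_{n_k}$ is an isomorphism of the Fr\'echet ${}^*$-algebra $\lambda^\infty(A)$ onto
\[\{\xi\in s:\xi_n=0\text{ for }n\notin\{n_1,n_2,\ldots\}\}.\]
This is a closed ${}^*$-subalgebra of $s$, and multiplication by the indicator of $\{n_1,n_2,\ldots\}$ is a continuous projection of $s$ onto it.

\smallskip
(i)$\Rightarrow$(iv). Let $T$ be an isomorphism of $\lambda^\infty(A)$ onto a subalgebra of $s$. Then $Te_k$ is a nonzero idempotent of $s$, that is, the indicator of a finite nonempty set. If $m_k$ is the largest element of that set, then $|Te_k|_{\infty,r}=m_k^r$ for all $r\in\N_0$. Continuity of $T$ gives $p$ and $C_1$ with $m_k=|Te_k|_{\infty,1}\leq C_1a_{k,p}$ for all $k$. For each $q$, continuity of $T^{-1}$ gives $r$ and $C_2$ with
\[a_{k,q}\leq C_2|Te_k|_{\infty,r}=C_2m_k^r\leq C_2C_1^r\,a_{k,p}^r\qquad(k\in\N).\]

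\smallskip
(ii)$\Rightarrow$(iii). This follows from Lemma~\ref{lem_omega}.

\smallskip
(iii)$\Rightarrow$(iv). As usual for K\"othe spaces, we test $(\Omega)$ on the functionals $c\mapsto c_k$, whose $q$-th dual norms are $1/a_{k,q}$. Take the first index in $(\Omega)$ to be $0$ and recall that $a_{k,0}=1$. We obtain $p$ such that for each $q$ there are $\theta\in(0,1)$ and $C>0$ with $a_{k,p}^{-1}\leq Ca_{k,q}^{-\theta}$ for all $k$. Thus $a_{k,q}\leq C^{1/\theta}a_{k,p}^r$ for any integer $r\geq1/\theta$.
\end{proof}

Cia\'s showed in \cite[Th.~6.10]{C2} that these conditions can fail, using vectors supported on towers of powers of primes. Vectors with two nonzero coordinates are enough.

\begin{Exam}
Let $(p_k)_{k\in\N}\subset\N$ take every value in $\N$ infinitely often, and put
\[f_k:=(1-4^{-kp_k})^{1/2}\,e_{2k-1}+2^{-kp_k}\,e_{2^k}.\]
These are unit vectors with disjoint supports. The closed linear span $E$ of the projections $P_k=\langle\cdot,f_k\rangle f_k$ in $\ldss$ is a commutative ${}^*$-subalgebra. Its elements have the form $\sum_kc_kP_k$ with $(c_k)\in c_0$, so $(P_k)_{k\in\N}$ is its canonical Schauder basis. Given $p\geq1$, for the infinitely many $k$ with $p_k=p$ we have
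\[|f_k|_p\leq(2k-1)^p+1\qquad\text{and}\qquad|f_k|_{p+1}\geq2^k.\]
Hence (iv) fails, and $E$ is not isomorphic to a closed ${}^*$-subalgebra of $s$.
\end{Exam}

\begin{thebibliography}{9}

\bibitem{Arv} W.~Arveson, \emph{An Invitation to $C^*$-Algebras}, Graduate Texts in Mathematics 39, Springer, New York, 1976.

\bibitem{C1} T.~Cia\'s, \emph{On the algebra of smooth operators}, Studia Math. \textbf{218} (2013), 145--166; arXiv:1304.7189.

\bibitem{C2} T.~Cia\'s, \emph{Commutative subalgebras of the algebra of smooth operators}, Monatsh. Math. \textbf{181} (2016), no.~2; arXiv:1503.07095.

\bibitem{C3} T.~Cia\'s, \emph{Characterization of commutative algebras embedded into the algebra of smooth operators}, Bull. London Math. Soc. \textbf{49} (2017), no.~1; arXiv:2103.03001.

\bibitem{MeV} R.~Meise and D.~Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, New York, 1997.

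\bibitem{Phill} N.~C.~Phillips, \emph{$K$-theory for Fr\'echet algebras}, Internat. J. Math. \textbf{2} (1991), 77--129.

\end{thebibliography}

\end{document}
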